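\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\CC{\mathcal C}
\def\eps{\varepsilon}

\title{\bf Real interpolation of H\"older spaces on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Banach spaces $X$ for which $(C_b(X),C^\beta_b(X))_{\gamma,\infty}$ is the H\"older--Zygmund space of order $\gamma\beta$. For $1<\beta<2$ they are exactly the spaces with an equivalent norm whose modulus of smoothness has power type $\beta$, and for $\beta>2$ they are exactly the finite dimensional ones, whatever the value of $\gamma$. The order $\beta=1$ is settled for separable spaces, and the order $\beta=2$ for spaces with an unconditional basis. In particular, in $\ell^2$ the equality holds if and only if $\beta\le 2$. For all $\beta$ and $\gamma$ we also find the sharp power of $n$ at which the equivalence constant grows in $\R^n$.
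\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. We consider the space $C_b(X)$ of bounded continuous real functions on $X$, and its subspaces $C^\beta_b(X)$, $\beta>0$, defined by boundedness and H\"older continuity of Fr\'echet derivatives. We write $\CC^s_b(X)$ for $C^s_b(X)$ if $s\notin\N$, and for the Zygmund space $Z^s_b(X)$ if $s\in\N$. When $X=\R^n$, a basic theorem of interpolation theory says that
\begin{equation}\label{id}
(C_b(X),C^\beta_b(X))_{\gamma,\infty}=\CC^{\gamma\beta}_b(X)
\end{equation}
for all $\beta>0$ and $\gamma\in(0,1)$. It underlies the semigroup approach to Schauder estimates.

The same spaces are used for Kolmogorov equations in infinitely many variables. In her study of generalized Mehler semigroups, Lunardi \cite[Prop.~2.4]{L} proved the inclusion $\subset$ in \eqref{id} for every Banach space, and raised the question of equality. As she points out, the available result concerned first derivatives: Cannarsa and Da Prato \cite{CDP} had shown that $(BUC(X),BUC^1(X))_{\gamma,\infty}=C^\gamma_b(X)$ in separable Hilbert spaces. Versions of it along subspaces were obtained later in \cite{BF,BFFZ}.

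In this paper we answer the question. By Theorem \ref{main}, for any fixed $\gamma\in(0,1)$ the equality \eqref{id} holds
\begin{itemize}
\item for $0<\beta<1$, in every Banach space;
\item for $\beta=1$ and separable $X$, if and only if $X^*$ is separable;
\item for $1<\beta<2$, if and only if $X$ has an equivalent norm with modulus of smoothness of power type $\beta$;
\item for $\beta=2$ and $X$ with an unconditional basis, if and only if $C^2_b(X)$ contains a nonzero function with bounded support;
\item for $\beta>2$, if and only if $\dim X<\infty$.
\end{itemize}
The first two items follow quickly from known facts, and our contribution is in the other three. We do not know whether the unconditional basis is needed for $\beta=2$.

The main tool for $\beta\le2$ is a formula for the $K$-functional, valid in every Banach space. For $1<\beta<2$ it shows that $f\in C_b(X)$ belongs to the left hand side of \eqref{id} if and only if
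\begin{equation}\label{descr}
|\E f(x+M)-f(x)|\le C\Big(\sum_k\E\|M_k-M_{k-1}\|^\beta\Big)^{\gamma}
\end{equation}
for all $x\in X$ and all finite dyadic martingales $(M_k)$ starting at $0$, with last value $M$. Thus the interpolation space is always a space of time regularity, as in \cite[Prop.~3.3]{L}, with martingales in the role of the semigroup. A further consequence concerns the Johnen--Scherer equivalence \cite{JS},
\begin{equation}\label{JS}
\inf_{g\in C^{1,1}_b(X)}\big(\|f-g\|_\infty+t^2\,{\rm Lip}(Dg)\big)\asymp\sup_{x\in X,\,\|h\|\le t}|f(x+h)+f(x-h)-2f(x)|.
\end{equation}
It holds exactly in the spaces having an equivalent norm with modulus of smoothness of power type $2$. In Hilbert spaces it holds with absolute constants.

For $\beta>2$ the failure of \eqref{id} is drastic. In every infinite dimensional Banach space, no H\"older space of order less than $\beta$ is contained even in the uniform closure of $C^\beta_b(X)$. We also measure this failure in finite dimension. Let $s=\gamma\beta$, and let $\kappa_{s,\beta}(\R^n)$ be the best constant in the inclusion $\supset$ of \eqref{id}, for the Euclidean norm and in the scale invariant form \eqref{kappa}. Then (Theorem \ref{dim})
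\begin{equation}\label{exponent}
\lim_{n\to\infty}\frac{\log\kappa_{s,\beta}(\R^n)}{\log n}=\frac s2\Big(1-\frac{\max\{s,2\}}{\beta}\Big),\qquad \beta>2,
\end{equation}
whereas for $\beta\le2$ the constant is bounded in $n$.

Our results should be compared with the theory of smooth approximation, for which we refer to \cite{DGZ,HJ}. Lipschitz functions are approximated by $C^{1,1}$ functions in Hilbert spaces \cite{LL}, and by $C^{1,\alpha}$ functions in superreflexive spaces \cite{Ce,J}. Obstructions at second order in $\ell^2$ were found by Nemirovskii and Semenov \cite{NS} and by Wells \cite{W}. These results suggest the answer for $\gamma\beta<1$. For Zygmund functions and for differentiable functions, however, the approximation has to be controlled by second differences. Moreover, when $\gamma\beta>1$ the space $\CC^{\gamma\beta}_b(X)$ may contain no nonzero function with bounded support, as happens in $c_0$ \cite{W}. The usual passage from approximation to renorming is then unavailable, and we replace it by a self-improving inequality on finite dimensional quotients. For $s>2$, the lower bound in \eqref{exponent} uses random trigonometric sums with about $n^{s-1}$ frequencies. Other borrowed ideas are indicated where they are used.

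Examples are given in Section \ref{Examples}. For instance, in $L^p(0,1)$ with $1<p<\infty$, \eqref{id} holds if and only if $\beta\le\min\{p,2\}$.

\section{Function spaces and $K$-functionals}

Unless otherwise stated, $C$ and $c$ denote positive constants that depend only on the exponents involved, and not on $X$. We write $a\asymp b$ if $ca\le b\le Ca$.

\subsection{Function spaces}

We use the spaces of \cite{L}. Set $\Delta_hf(x)=f(x+h)-f(x)$. The space $C^k_b(X)$ consists of the bounded functions with bounded continuous Fr\'echet derivatives up to order $k$, and $|g|_k:=\sup_x\|D^kg(x)\|$. If $\beta=k+\sigma$ with $k\ge0$ an integer and $0<\sigma<1$, then $C^\beta_b(X)$ consists of those $g\in C^k_b(X)$ for which
$$|g|_\beta:=\sup_{x,\,h\ne0}\|h\|^{-\sigma}\|\Delta_hD^kg(x)\|<\infty.$$
For $s\notin\N$ we put $[f]_s:=|f|_s$. For $s\in\N$, the space $Z^s_b(X)$ consists of those $f\in C^{s-1}_b(X)$ for which
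$$[f]_s:=\sup_{x,\,h\ne0}\|h\|^{-1}\|\Delta^2_hD^{s-1}f(x)\|<\infty.$$
Each space is complete for the sum of its seminorm and the sup norms of the function and of its lower order derivatives. By \cite[Cor.~2.3]{L}, $\|g\|_\infty+|g|_\beta$ is an equivalent norm in $C^\beta_b(X)$. Taylor's formula gives
\begin{equation}\label{taylor}
\|\Delta^m_hg\|_\infty\le C|g|_\beta\|h\|^\beta,\qquad m\ge\beta.
\end{equation}

For $1<\beta<2$ we also write $\Lambda^\beta(X):=C^\beta_b(X)$. We let $\Lambda^2(X):=C^{1,1}_b(X)$ be the space of those $g\in C^1_b(X)$ with Lipschitz derivative, and we put $|g|_2:={\rm Lip}(Dg)$. On $C^2_b(X)$ this agrees with the previous definition.

A {\em bump} is a nonzero function with bounded support. It is {\em normalized} if it has values in $[0,1]$, equals $1$ near $0$ and vanishes outside the unit ball. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. If $\varphi$ is a bump with $\varphi(0)=1$, and $g$ is continuous with $\|g-\varphi\|_\infty\le1/4$, then a dilation of $\chi\circ g$ is a normalized bump. Hence each of the spaces $C^\beta_b(X)$, $\Lambda^\beta(X)$ contains a normalized bump as soon as its uniform closure contains a bump.

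\begin{Lemma}\label{planes}
Let $0<s<\beta$ and $f\in\CC^s_b(X)$.
\begin{itemize}
\item[(i)] For every integer $m>s$ we have $[f]_s\asymp\sup_{h\ne0}\|h\|^{-s}\|\Delta^m_hf\|_\infty$.
\item[(ii)] If $X=\R^n$ is Euclidean and $G$ is a standard Gaussian vector, then $|\E f(\cdot+\sigma G)|_\beta\le C\sigma^{s-\beta}[f]_s$ for every $\sigma>0$.
\end{itemize}
\end{Lemma}
\begin{proof}
In $\R$ and $\R^2$ these are the classical descriptions of H\"older--Zygmund spaces by differences and by the heat semigroup \cite[Ch.~2]{T}. The lower order terms that appear there are removed by replacing $f$ by $f(\rho\,\cdot)$ and $\sigma$ by $\sigma/\rho$, and letting $\rho\to\infty$.

By polarization, a symmetric $k$-linear form is controlled by its values on the diagonal. So each of our seminorms is equivalent to the supremum of the same seminorm over the restrictions to two dimensional affine subspaces. Since every normed plane is $\sqrt2$-isomorphic to $\R^2$, (i) follows. For (ii), given a plane, split $G$ into its component parallel to the plane and the independent orthogonal component, and condition on the latter.
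\end{proof}

\subsection{Interpolation}

By definition, $f\in C_b(X)$ belongs to $(C_b(X),C^\beta_b(X))_{\gamma,\infty}$ when $\sup_{\xi>0}\xi^{-\gamma}K(\xi,f)<\infty$, where $K(\xi,f)=\inf_g(\|f-g\|_\infty+\xi\|g\|_{C^\beta_b(X)})$. We prefer the scale invariant functional
$$K_\beta(t,f):=\inf\{\|f-g\|_\infty+t^\beta|g|_\beta:\ g\in C^\beta_b(X)\},\qquad t>0.$$
For $0<s<\beta$ we denote by $\kappa_{s,\beta}(X)$ the least $\kappa\in[0,\infty]$ such that
\begin{equation}\label{kappa}
K_\beta(t,f)\le\kappa\,t^s[f]_s,\qquad t>0,\ f\in\CC^s_b(X).
\end{equation}
For $1<\beta\le2$ we define $K^*_\beta$ like $K_\beta$, with $g$ ranging over $\Lambda^\beta(X)$. Thus $K^*_\beta=K_\beta$ for $\beta<2$, and $K^*_2\le K_2$. In finite dimension $K^*_2=K_2$, by mollification.

\begin{Lemma}\label{homog}
Let $s=\gamma\beta$. A function $f\in C_b(X)$ belongs to $(C_b(X),C^\beta_b(X))_{\gamma,\infty}$ if and only if $\sup_{t>0}t^{-s}K_\beta(t,f)<\infty$. The equality \eqref{id} holds if and only if $\kappa_{s,\beta}(X)<\infty$, and in this case the two norms are equivalent.
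\end{Lemma}
\begin{proof}
We have $K_\beta(t,f)\le K(t^\beta,f)\le\|f\|_\infty$. Since $\|g\|_\infty\le\|f\|_\infty+\|f-g\|_\infty$, we also have $K(t^\beta,f)\le C(K_\beta(t,f)+t^\beta\|f\|_\infty)$ for $t\le1$. This proves the first assertion. Together with the continuous inclusion $\subset$ of \cite[Prop.~2.4]{L}, it shows that $\kappa_{s,\beta}(X)<\infty$ implies \eqref{id}.

If \eqref{id} holds, the norms are equivalent by the open mapping theorem. So there is $\kappa<\infty$ such that
$$K_\beta(t,f)=K_\beta(t/\rho,f(\rho\,\cdot))\le\kappa\,t^s\rho^{-s}\|f(\rho\,\cdot)\|_{\CC^s_b(X)},\qquad\rho>0.$$
Letting $\rho\to\infty$ we get \eqref{kappa}.
\end{proof}

\section{Orders between one and two}

Throughout this section $1<\beta\le2$, and
$$\delta_hf(x):=\tfrac12\big(f(x+h)+f(x-h)\big)-f(x).$$
Every $g\in\Lambda^\beta(X)$ satisfies $|\delta_hg|\le|g|_\beta\|h\|^\beta$. The converse is well known, and we include its short proof.

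\begin{Lemma}\label{second}
If $g:X\to\R$ is bounded and $|\delta_hg(x)|\le\lambda\|h\|^\beta$ for all $x,h$, then $g\in\Lambda^\beta(X)$ and $|g|_\beta\le C\lambda$.
\end{Lemma}
\begin{proof}
The quotients $d_j(x,h)=2^j(g(x+2^{-j}h)-g(x))$ satisfy $|d_j-d_{j+1}|\le\lambda2^{(j+1)(1-\beta)}\|h\|^\beta$. So they have a limit $d(x,h)$, and
\begin{equation}\label{expansion}
|g(x+h)-g(x)-d(x,h)|\le C\lambda\|h\|^\beta.
\end{equation}
The assumption also gives $d_j(x,h)+d_j(x,k)-d_{j+1}(x,h+k)\to0$. Thus $d(x,\cdot)$ is additive, and by \eqref{expansion} it is bounded on the unit ball, uniformly in $x$. Hence it is a bounded linear functional, equal to $Dg(x)$. For $\|h\|=\|x-y\|$, apply \eqref{expansion} to $g(y+h)-g(x)$, $g(y+h)-g(y)$ and $g(y)-g(x)$. This gives $|(Dg(y)-Dg(x))h|\le C\lambda\|h\|^\beta$.
\end{proof}

\subsection{The $K$-functional in an arbitrary Banach space}

By a {\em dyadic martingale} we mean a finite, possibly empty, sum
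$$M=\sum_{k}\eps_k\,h_k(\eps_1,\dots,\eps_{k-1}),$$
where the $\eps_k$ are independent symmetric signs and the $h_k$ have values in $X$. We set $V(M):=\sum_k\E\|h_k\|^\beta$. Adding one term at a time, we see that
\begin{equation}\label{ito}
|\delta_hg|\le\lambda\|h\|^\beta\ \text{ for all }h\quad\Longrightarrow\quad|\E g(x+M)-g(x)|\le\lambda V(M).
\end{equation}

The next construction combines the double envelope of Lasry and Lions \cite{LL} with the martingale envelopes used by Pisier \cite{P1} for renorming. Related envelopes and insertion arguments appear in \cite{AM,J}.

\begin{Proposition}\label{envelope}
Let $f:X\to\R$ be bounded and let $a,\lambda\ge0$. Assume that
$$|\E f(x+M)-f(x)|\le a+\lambda V(M)$$
for all $x$ and all dyadic martingales $M$. Then there is $g\in\Lambda^\beta(X)$ with $\|f-g\|_\infty\le a$ and $|g|_\beta\le C\lambda$. If $f$ is $1$-Lipschitz, so is $g$.
\end{Proposition}
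\begin{proof}
Define
$$u(x):=\inf_M\{\E f(x+M)+\lambda V(M)\},\qquad g(x):=\sup_M\{\E u(x+M)-\lambda V(M)\}.$$
All expectations are finite sums. The assumption and the choice $M=0$ give $f-a\le u\le f$, and then $u\le g\le f+a$. Both operations preserve Lipschitz constants.

Given $h\in X$ and two dyadic martingales $M^\pm$, let $M$ make the first step $\eps_1h$ and then follow $M^+$ or $M^-$, written in the signs $\eps_2,\eps_3,\dots$, according to the value of $\eps_1$. Then $V(M)=\|h\|^\beta+(V(M^+)+V(M^-))/2$. Optimizing over $M^\pm$ we obtain
\begin{align*}
u(x)&\le\tfrac12(u(x+h)+u(x-h))+\lambda\|h\|^\beta,\\
g(x)&\ge\tfrac12(g(x+h)+g(x-h))-\lambda\|h\|^\beta.
\end{align*}
The first inequality is preserved by translations, averages, addition of constants and pointwise suprema. So $g$ satisfies it too. Therefore $|\delta_hg|\le\lambda\|h\|^\beta$, and Lemma \ref{second} applies.
\end{proof}

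\begin{Corollary}\label{formula}
For every Banach space $X$, every $f\in C_b(X)$ and $t>0$,
$$K^*_\beta(t,f)\asymp\Theta(t,f):=\sup_{x,\,M}\frac{|\E f(x+M)-f(x)|}{1+t^{-\beta}V(M)}.$$
In particular, for $1<\beta<2$ the space $(C_b(X),C^\beta_b(X))_{\gamma,\infty}$ is described by \eqref{descr}.
\end{Corollary}
\begin{proof}
By \eqref{ito}, $|\E f(x+M)-f(x)|\le2\|f-g\|_\infty+|g|_\beta V(M)$ for $g\in\Lambda^\beta(X)$, so that $\Theta\le2K^*_\beta$. Proposition \ref{envelope} with $a=\Theta$ and $\lambda=t^{-\beta}\Theta$ gives $K^*_\beta\le C\Theta$. The last assertion follows from Lemma \ref{homog}. In one direction take $t^\beta=V(M)$, and in the other use $V^\gamma\le t^{\gamma\beta}(1+t^{-\beta}V)$.
\end{proof}

\subsection{Martingale type}

The space $X$ has {\em martingale type} $\beta$ if there is $T\ge1$ such that
\begin{equation}\label{type}
\E\|M\|^\beta\le T\,V(M)\quad\text{for all dyadic martingales }M.
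\end{equation}
By Pisier's theorem (\cite{P1}, \cite[Ch.~10]{P2}), this holds if and only if $X$ has an equivalent norm with modulus of smoothness of power type $\beta$. The latter means that $\|x+h\|+\|x-h\|-2=O(\|h\|^\beta)$, uniformly for $\|x\|=1$. Such spaces are reflexive. Hilbert spaces satisfy \eqref{type} with $T=1$, because
$$\tfrac12(\|x+h\|^\beta+\|x-h\|^\beta)\le(\|x\|^2+\|h\|^2)^{\beta/2}\le\|x\|^\beta+\|h\|^\beta.$$

Under \eqref{type}, martingales with a single step are enough in Corollary \ref{formula}. The averaging argument below is akin to the estimates for approximately affine functions in spaces of nontrivial type, see \cite{BK}.

\begin{Proposition}\label{suff}
If \eqref{type} holds, then for $f\in C_b(X)$ and $t>0$
$$K^*_\beta(t,f)\asymp\Omega(t,f):=\sup_{x,\,h}\frac{|\delta_hf(x)|}{1+t^{-\beta}\|h\|^\beta}.$$
Consequently $K^*_\beta(t,f)\le Ct^s[f]_s$ for $0<s<\beta$ and $f\in\CC^s_b(X)$. The constants depend only on the exponents and on $T$.
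\end{Proposition}
\begin{proof}
By dilation we may take $t=1$. Clearly $\Omega\le\Theta$. Let
$$A:=\sup_{x,\,\xi}\frac{|\E f(x+\xi)-f(x)|}{1+\E\|\xi\|^\beta},$$
where $\xi$ ranges over the random vectors with finitely many values and mean zero. Then $A\le2\|f\|_\infty$, and $\Theta\le TA$ by \eqref{type}.

Fix $x$ and $\xi$, put $w=1+\E\|\xi\|^\beta$, and let $\xi_j$ be the average of $2^j$ independent copies of $\xi$. By convexity $\E\|\xi_j\|^\beta\le\E\|\xi\|^\beta$. Symmetrization and \eqref{type} give $\E\|\xi_j\|^\beta\le2^\beta T\,2^{j(1-\beta)}\E\|\xi\|^\beta$. So there is $J=J(\beta,T)$ such that $\E\|2\xi_J\|^\beta\le\E\|\xi\|^\beta$.

If $\xi_j'$ is an independent copy of $\xi_j$, then
$$|\E f(x+\xi_j)-\E f(x+\xi_{j+1})|=\Big|\E\,\delta_{(\xi_j-\xi_j')/2}f\Big(x+\frac{\xi_j+\xi_j'}2\Big)\Big|\le\Omega w.$$
Moreover
$$f(x+\xi_J)-f(x)=\tfrac12\big(f(x+2\xi_J)-f(x)\big)-\delta_{\xi_J}f(x+\xi_J),$$
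and the expectation of the right hand side is at most $(A/2+\Omega)w$ in absolute value. Adding up, $A\le(J+1)\Omega+A/2$. Since $A$ is finite, $A\le2(J+1)\Omega$, and Corollary \ref{formula} gives the first assertion. The second follows because $|\delta_hf|\le C[f]_s\|h\|^s$.
\end{proof}

We turn to the converse. The next lemma is a standard step in renorming theory, cf.\ \cite[Ch.~V]{DGZ}.

\begin{Lemma}\label{bump}
If $\Lambda^\beta(X)$ contains a bump, then $X$ has martingale type $\beta$.
\end{Lemma}
\begin{proof}
Let $\varphi\in\Lambda^\beta(X)$ be a normalized bump; here the constants depend on $\varphi$. The function $q(x)=\sum_{j\in\mathbb Z}2^{j\beta}(1-\varphi(2^{-j}x))$ satisfies $q(x)\asymp\|x\|^\beta$. If $\|h\|\ge\|x\|/2$, this gives $|\delta_hq(x)|\le C\|h\|^\beta$. If $\|h\|<\|x\|/2$, only boundedly many terms of the series contribute to $\delta_hq(x)$, and each contributes at most $|\varphi|_\beta\|h\|^\beta$. Now apply \eqref{ito} to $q$ at $x=0$.
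\end{proof}

\begin{Proposition}\label{nec}
Assume that, for some $s\in(0,\beta)$ and $\kappa<\infty$, we have $K^*_\beta(t,f)\le\kappa t^s[f]_s$ for all $t>0$ and $f\in\CC^s_b(X)$. Then $\Lambda^\beta(X)$ contains a bump, and $X$ has martingale type $\beta$.
\end{Proposition}
\begin{proof}
Corollary \ref{formula} with $t^\beta=V(M)$ gives
\begin{equation}\label{test}
|\E f(M)-f(0)|\le C\kappa\,[f]_s\,V(M)^{s/\beta},\qquad f\in\CC^s_b(X).
\end{equation}
We claim that there are $B<\infty$ and $r\in(0,1)$ such that all dyadic martingales in $X$ satisfy
\begin{equation}\label{weak}
\E\min\{1,\|M\|\}\le B\,V(M)^r.
\end{equation}
If $s<1$, this is \eqref{test} for $f=\min\{1,\|\cdot\|\}$.

Let $s\ge1$. Let $\pi:X\to Z$ be a quotient map onto a nonzero finite dimensional space. Let $A$ be the least constant such that $\E\|M\|\le A\,V(M)^{1/\beta}$ for all dyadic martingales in $Z$. Then $1\le A<\infty$, since $Z$ is isomorphic to a Hilbert space. We show that $A$ is bounded independently of $Z$.

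Choose $M_0$ in $Z$ with $V(M_0)=1$ and $\E\|M_0\|\ge3A/4$. Let $f_0=\min\{R,\|\cdot\|\}$ on $Z$, where $R=\max\|M_0\|$. Since $V^{1/\beta}\le1/4+4V$ for $V\ge0$, every dyadic martingale in $Z$ satisfies
$$|\E f_0(z+M)-f_0(z)|\le\E\|M\|\le A/4+4A\,V(M),\qquad z\in Z.$$
Proposition \ref{envelope} provides a $1$-Lipschitz function $g\in\Lambda^\beta(Z)$ with $\|g-f_0\|_\infty\le A/4$ and $|g|_\beta\le CA$. In particular
$$\E g(M_0)-g(0)\ge A/4.$$
Put $\vartheta=(s-1)/(\beta-1)\in[0,1)$. We have $[g]_s\le CA^\vartheta$. For $s=1$ this holds because $g$ is $1$-Lipschitz, and for $s>1$ because
$$\|Dg(z)-Dg(z')\|\le\min\{2,\ CA\|z-z'\|^{\beta-1}\}\le CA^\vartheta\|z-z'\|^{s-1}.$$
Lifting the finitely many steps of $M_0$, we get a dyadic martingale $M$ in $X$ with $\pi M=M_0$ and $V(M)\le2$. Then \eqref{test} for $f=g\circ\pi$ gives $A/4\le C\kappa A^\vartheta$. Hence $A\le B:=(4C\kappa)^{1/(1-\vartheta)}$.

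Any nonzero dyadic martingale $M$ in $X$ has finitely many values. Choose a norming functional for each of them, and let $Z$ be the quotient of $X$ by the intersection of the kernels. Then $\E\|M\|=\E\|\pi M\|\le B\,V(M)^{1/\beta}$, and \eqref{weak} is proved.

Finally, let $\varphi=\max\{0,1-\|\cdot\|\}$. By \eqref{weak}, for $\lambda$ large enough,
$$|\E\varphi(x+M)-\varphi(x)|\le B\,V(M)^r\le1/4+\lambda V(M).$$
By Proposition \ref{envelope} there is $g\in\Lambda^\beta(X)$ with $\|g-\varphi\|_\infty\le1/4$. As observed in \S2.1, this yields a bump in $\Lambda^\beta(X)$, and Lemma \ref{bump} applies.
\end{proof}

\begin{Corollary}
The equivalence \eqref{JS} holds for all $f\in C_b(X)$ and $t>0$, with constants depending on $X$, if and only if $X$ has martingale type $2$. In Hilbert spaces the constants are absolute.
\end{Corollary}
\begin{proof}
Since $\|\delta_{kh}f\|_\infty\le k^2\|\delta_hf\|_\infty$ for $k\in\N$, the right hand side of \eqref{JS} is equivalent to $\Omega(t,f)$ with $\beta=2$. Apply Proposition \ref{suff}, and Proposition \ref{nec} with $s=1$.
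\end{proof}

\section{Orders above two}

\subsection{Infinite dimensional spaces}

The obstruction comes from Lindeberg's replacement method for the central limit theorem.

\begin{Lemma}\label{lindeberg}
Let $(e_j,\ell_j)_{j\le n}$ be a biorthogonal system in $X\times X^*$ with $\|e_j\|\le\rho$, and let $f=\frac1n\sum_j\cos(\pi\ell_j)$. Then
$$1\le\|f-g\|_\infty+Cn\rho^\beta|g|_\beta,\qquad g\in C^\beta_b(X).$$
\end{Lemma}
\begin{proof}
Fix an integer $m\ge\beta$. Let $U_j$ and $U_j'$, $j\le n$, be independent variables with the binomial law of parameters $m$ and $1/2$, conditioned to be even and odd respectively. For every $x$, by \eqref{taylor},
$$|\E g(x+U_je_j)-\E g(x+U_j'e_j)|=2^{1-m}|\Delta^m_{e_j}g(x)|\le C\rho^\beta|g|_\beta.$$
Replacing one variable at a time, we get $|\E g(\sum U_je_j)-\E g(\sum U_j'e_j)|\le Cn\rho^\beta|g|_\beta$. On the other hand $f(\sum U_je_j)=1$ and $f(\sum U_j'e_j)=-1$.
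\end{proof}

\begin{Theorem}\label{far}
Let $\dim X=\infty$, and let $\sigma>2$, $\sigma\notin\N$. There is $f\in C^\sigma_b(X)$ with $\|f\|_\infty=1$ such that $\|f-g\|_\infty\ge1$ for every $\beta>\sigma$ and every $g\in C^\beta_b(X)$.
\end{Theorem}
\begin{proof}
Passing to an equivalent norm, write $X=X_0\oplus\R$. By Dvoretzky's theorem in $X_0^*$, for every $n$ there are $\ell_1,\dots,\ell_n\in X_0^*$ such that $|u|/2\le\|\sum u_j\ell_j\|\le|u|$ for all $u\in\R^n$. By duality, $\sum\ell_j(h)^2\le\|h\|^2$ for $h\in X_0$, and there are vectors $e_j\in X_0$, biorthogonal to the $\ell_j$, with $\|e_j\|\le3$. Put
$$\rho=n^{-1/\sigma},\qquad f_n=\frac1n\sum_{j=1}^n\cos(\pi\ell_j/\rho).$$
Then
$$\|f_n\|_\infty=1,\qquad|f_n|_1\le\pi\rho^{-1}n^{-1/2}\le\pi,\qquad|f_n|_k\le n^{-1}(\pi/\rho)^k=\pi^k\rho^{\sigma-k}\quad(k\ge2).$$
If $k$ is the integer part of $\sigma$, it follows that $\|\Delta_hD^kf_n(x)\|\le C\rho^{\sigma-k}\min\{1,\|h\|/\rho\}\le C\|h\|^{\sigma-k}$. So $(f_n)$ is bounded in $C^\sigma_b(X_0)$.

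Let $\zeta:\R\to[0,1]$ be smooth, supported in $[-1/4,1/4]$, with $\zeta(0)=1$. The function $f(x,y)=\sum_n\zeta(y-n)f_n(x)$ belongs to $C^\sigma_b(X)$, and $\|f\|_\infty=1$. If $g\in C^\beta_b(X)$, Lemma \ref{lindeberg} applied to $f_n$ and $g(\cdot,n)$ gives $1\le\|f-g\|_\infty+Cn^{1-\beta/\sigma}|g|_\beta$. Let $n\to\infty$.
\end{proof}

\subsection{Dependence on the dimension}

Here $\R^n$ carries the Euclidean norm $|\cdot|$.

\begin{Theorem}\label{dim}
Let $0<s<\beta$. With constants independent of $n$:
\begin{itemize}
\item[(i)] if $\beta\le2$, then $\kappa_{s,\beta}(\R^n)\le C$;
\item[(ii)] if $s\le2<\beta$, then $\kappa_{s,\beta}(\R^n)\asymp n^{\frac s2(1-\frac2\beta)}$;
\item[(iii)] if $s>2$, then for every $\eps>0$ and all sufficiently large $n$,
$$n^{\frac s2(1-\frac s\beta)-\eps}\le\kappa_{s,\beta}(\R^n)\le Cn^{\frac s2(1-\frac s\beta)}.$$
\end{itemize}
\end{Theorem}

\begin{proof}
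{\em Upper bounds.} Let $[f]_s=1$. If $\beta\le1$, in any Banach space the function
\begin{equation}\label{infconv}
g(x)=\inf_y\{f(y)+t^{s-\beta}\|x-y\|^\beta\}
\end{equation}
satisfies $f-t^s\le g\le f$ and $|g(x)-g(y)|\le t^{s-\beta}\|x-y\|^\beta$. This proves (i) for $\beta\le1$, after mollification if $\beta=1$. For $1<\beta\le2$ use Proposition \ref{suff} with $T=1$.

For general $s<\beta$, fix an integer $m>s$ and a standard Gaussian vector $G$, and let
$$g=f-(-1)^m\,\E\Delta^m_{\sigma G}f=\sum_{i=1}^m(-1)^{i+1}\binom mi\E f(\cdot+i\sigma G).$$
By Lemma \ref{planes}, $\|f-g\|_\infty\le C\sigma^sn^{s/2}$ and $|g|_\beta\le C\sigma^{s-\beta}$. The choice $\sigma=tn^{-s/(2\beta)}$ gives $\kappa_{s,\beta}(\R^n)\le Cn^{\frac s2(1-\frac s\beta)}$, which is the required bound for $s\ge2$.

Let $s<2<\beta$. For $r>0$, Proposition \ref{suff} gives $b\in\Lambda^2(\R^n)$ with $\|f-b\|_\infty\le Cr^s$ and $[b]_2\le2|b|_2\le Cr^{s-2}$. Applying the previous bound to $b$, we get
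$$K_\beta(t,f)\le Cr^s+Cn^{1-2/\beta}t^2r^{s-2}.$$
Take $r=tn^{1/2-1/\beta}$.

\smallskip
{\em Lower bound in} (ii). The function $f(x)=\frac1n\sum_j\cos(\pi x_j)$ satisfies $\|\Delta^3_hf\|_\infty\le C\min\{1,|h|^2/n\}$. So $[f]_s\le Cn^{-s/2}$ by Lemma \ref{planes}, while $K_\beta(n^{1/\beta},f)\ge c$ by Lemma \ref{lindeberg}.

\smallskip
{\em Lower bound in} (iii). Fix an integer $m\ge\beta+1$ and $\eta\in(0,1/4)$. From now on constants may depend on $\eta$, and $n$ is large. Set
$$L=\log n,\qquad N=\lceil n^{s-1}\rceil,\qquad R=n^mN,\qquad\lambda=n^{-2\eta}\sqrt{n/N}\le1/2.$$

{\em Step 1: the frequencies.} There are $a_1,\dots,a_N\in\{\pm n^{-1/2}\}^n$ such that
\begin{equation}\label{frame}
\langle a_i,a_j\rangle^2\le CL/n\quad(i\ne j),\qquad\sum_{j\in J}\langle a_j,h\rangle^2\le CL|h|^2\quad(|J|=n,\ h\in\R^n).
\end{equation}
Indeed, choose all signs independently. By Hoeffding's inequality, each of the quantities $|\langle a_i,a_j\rangle|$ and $|\sum_{j\in J}u_j\langle a_j,h\rangle|$, with $i\ne j$ and $|u|=|h|=1$, exceeds $r$ with probability at most $2e^{-nr^2/2}$. Take $r^2=CL$, and a union bound over the pairs $i\ne j$, over the at most $N^n$ sets $J$, and over $u,h$ in $1/4$-nets of the unit spheres, each with at most $9^n$ points. The norm of a bilinear form is at most twice its maximum on these nets, and \eqref{frame} follows.

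{\em Step 2: the test functions.} We give $\T^N=(\R/2\pi\mathbb Z)^N$ its Haar probability measure. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $\theta\in\T^N$ put
$$\psi_j(x,\theta)=\cos(\langle a_j,x\rangle+\theta_j),\qquad F_\theta=\sum_{j=1}^N\psi_j(\cdot,\theta),\qquad f_\theta(x)=\zeta(|x|^2/R^2)F_\theta(x).$$
We claim that, for a suitable $C_0$, the compact set
$$\mathcal G=\{\theta\in\T^N:\ [f_\theta]_s\le C_0L^{(s+1)/2}\}$$
has measure at least $1-e^{-2n}$.

For fixed $x$ and $h$, the terms $\Delta^m_h\psi_j(x,\theta)$ are independent and centered, and they are bounded by $2^m|\langle a_j,h\rangle|^s$. Let $J$ consist of $n$ indices with the largest values of $|\langle a_j,h\rangle|$. By \eqref{frame} and since $s>2$, the terms in $J$ contribute at most $CL^{s/2}|h|^s$. Each remaining term is bounded by $C(L/n)^{s/2}|h|^s$, and the Euclidean norm of this list of bounds is at most $Cn^{-1/2}L^{s/2}|h|^s$. By Hoeffding's inequality, for $B\ge1$,
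\begin{equation}\label{hoeffding}
|\Delta^m_hF_\theta(x)|\le CBL^{(s+1)/2}|h|^s
\end{equation}
outside a set of measure $2e^{-B^2nL/2}$.

The function $\Delta^m_hF_\theta(x)$ is $CN$-Lipschitz in $(x,h)$. The set $\{|x|\le2R,\ 1/N\le|h|\le n\}$ has an $N^{-s-1}$-net with at most $e^{CnL}$ points. Choosing $B$ large and enlarging $C$, we obtain \eqref{hoeffding} on this whole set, for $\theta$ outside a set of measure $e^{-2n}$. For $|h|\le1/N$ we simply have $|\Delta^m_hF_\theta|\le N|h|^m\le|h|^s$. By the Leibniz rule for differences, for $|h|\le n$ and all $x$,
$$|\Delta^m_hf_\theta(x)-\zeta(|x|^2/R^2)\Delta^m_hF_\theta(x)|\le CN|h|^m/R\le C|h|^s.$$
Finally, for $|h|\ge n$ we have $|\Delta^m_hf_\theta|\le2^mN\le C|h|^s$. Lemma \ref{planes}(i) proves the claim.

{\em Step 3: the test measures.} Let $\kappa=\kappa_{s,\beta}(\R^n)$, and define $t$ and $H$ by
$$t^\beta=N\lambda,\qquad H=2C_0\kappa L^{(s+1)/2}t^s.$$
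We shall prove that $H\ge ct^\beta$. Since $t^\beta\ge n^{s/2-2\eta}$, this gives
$$\kappa\ge cL^{-(s+1)/2}\,n^{(s/2-2\eta)(1-s/\beta)},$$
which is enough because $\eta$ is arbitrarily small. We may assume $H\le t^\beta$, so that $H\le N$.

For $\theta\in\mathcal G$ choose $g_\theta\in C^\beta_b(\R^n)$ with $\|f_\theta-g_\theta\|_\infty+t^\beta|g_\theta|_\beta<H$. Since $\theta\mapsto f_\theta$ is continuous in the sup norm, we can make $\theta\mapsto g_\theta$ Borel measurable with finitely many values. Put $g_\theta=0$ for $\theta\notin\mathcal G$. Then $\|g_\theta\|_\infty\le2N$. We regard $f$ and $g$ as functions on $\R^n\times\T^N$.

Let $\phi$ be the uniform probability density on the cube $[0,R/\sqrt n]^n$. The Riesz products
$$w_j(x,\theta)=\phi(x)\prod_{i=1}^j(1+\lambda\psi_i(x,\theta)),\qquad0\le j\le N,$$
are probability densities on $\R^n\times\T^N$. On the cube $f_\theta=F_\theta$, so
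\begin{equation}\label{gap}
\int f\,(w_N-w_0)=N\lambda/2=t^\beta/2.
\end{equation}
By the Cauchy--Schwarz inequality in $\theta$, both $w_0$ and $w_N$ give the set $\{\theta\notin\mathcal G\}$ mass at most $e^{-n}(1+\lambda^2/2)^{N/2}\le e^{-n/2}$. Therefore
\begin{equation}\label{error}
\Big|\int(f-g)(w_N-w_0)\Big|\le2H+2Ne^{-n/2}.
\end{equation}

{\em Step 4: replacing one factor.} We have $w_j-w_{j-1}=\lambda\psi_jw_{j-1}$, and we show that
\begin{equation}\label{onefactor}
\Big|\int g\,\psi_jw_{j-1}\Big|\le CHt^{-\beta}+C/n.
\end{equation}
Let $\tau$ be the translation by $\pi a_j$ in the variable $x$, so that $\tau\psi_j=-\psi_j$. Fix an integer $k\ge s/\eta$, and polynomials $p,q$ such that $1=(1-z)^mp(z)+(1+z)^kq(z)$. Apply this identity to $g$, with $z=\tau$. By \eqref{taylor}, $|(1-\tau)^mp(\tau)g|\le CHt^{-\beta}$. Moreover $(1+\tau^{-1})^k(\psi_jw_{j-1})=\psi_j(1-\tau^{-1})^kw_{j-1}$. Hence the left hand side of \eqref{onefactor} is at most
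\begin{equation}\label{bezout}
CHt^{-\beta}+CN\,\|(1-\tau)^kw_{j-1}\|_{L^1}.
\end{equation}

Let $W(y)=\prod_{i<j}(1+\lambda\cos y_i)$ on $\T^{j-1}$, and $b=(\pi\langle a_i,a_j\rangle)_{i<j}$. We have $\|\tau\phi-\phi\|_{L^1}\le Cn/R$. So the change of variables $y_i=\langle a_i,x\rangle+\theta_i$ gives
$$\|(1-\tau)^kw_{j-1}\|_{L^1}\le Cn/R+\|\Delta^k_bW\|_{L^1}\le Cn/R+\|\partial_b^kW\|_{L^1}.$$
Let $z$ be complex with $|z|=n^\eta$. By \eqref{frame}, $|zb_i|\le1$ and $|b|^2\le CNL/n$. The function $\cos(y_i+zb_i)-\cos y_i$ has mean zero, and its modulus is at most $C|zb_i|$. Therefore
$$\|W(\cdot+zb)\|_{L^1}^2\le\int\frac{|W(\cdot+zb)|^2}{W}\le\prod_{i<j}(1+C\lambda^2|zb_i|^2)\le\exp(CLn^{-2\eta})\le C.$$
Cauchy's formula yields $\|\partial^k_bW\|_{L^1}\le Cn^{-\eta k}\le Cn^{-s}$. Inserting these bounds in \eqref{bezout} we get \eqref{onefactor}.

Summing \eqref{onefactor} over $j$ gives $|\int g\,(w_N-w_0)|\le CH+Ct^\beta/n$. With \eqref{gap} and \eqref{error} we obtain
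$$t^\beta/2\le CH+Ct^\beta/n+2Ne^{-n/2}.$$
Thus $H\ge ct^\beta$ for large $n$.
\end{proof}

\section{The order two and the classification}

For $\beta=2$ it remains to pass from $C^{1,1}_b(X)$ to $C^2_b(X)$. We use the truncation of the tail of $x$ introduced by Moulis \cite{M} for first order approximation; see also \cite{AGJLF}. To control second derivatives, we truncate only where the tail of $Df$ is small as well.

\begin{Proposition}\label{two}
Assume that $X$ has an unconditional basis and that $C^2_b(X)$ contains a bump. Then there is $C$, depending on $X$, such that $K_2(t,f)\le CK^*_2(t,f)$ for all $f\in C_b(X)$ and $t>0$.
\end{Proposition}
\begin{proof}
In this proof constants depend on $X$. It suffices to approximate each $f\in\Lambda^2(X)$ uniformly by functions $g\in C^2_b(X)$ with $|g|_2\le C|f|_2$. By the rescaling $f\mapsto r^{-2}f(r\,\cdot)$ with $r$ small, it is enough to assume $|f|_2\le1$ and to find $g\in C^2_b(X)$ with $\|f-g\|_\infty+|g|_2\le C$.

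Let $(e_i)$ be the basis, $P_m$ its partial sum projections and $X_m=P_mX$. We use an equivalent norm such that $\|\sum c_ix_ie_i\|\le\sup_i|c_i|\,\|\sum x_ie_i\|$. By Lemma \ref{bump}, $X$ is reflexive. So the basis is shrinking, and $\|\xi\circ(I-P_m)\|\to0$ uniformly for $\xi$ in compact subsets of $X^*$.

We may assume that the restriction of $f$ to each $X_m$ is $C^\infty$. Indeed, we can replace $f$ by $\E f(\cdot+\sum r_iU_ie_i)$, where the $U_i$ are independent with a smooth density supported in $[-1,1]$, the $r_i$ are positive, and $\sum r_i\|e_i\|$ is small. Now choose $m_1<m_2<\cdots$ such that
\begin{equation}\label{tail}
\|Df(u)\circ(I-P_{m_{n+1}})\|\le1\quad\text{for all }u\in X_{m_n},\ \|u\|\le n.
\end{equation}
Let $\varphi\in C^2_b(X)$ be a normalized bump, and put
$$S_n=I-(1-1/n)P_{m_n},\qquad\Pi_n=P_{m_{n+2}}-P_{m_{n+1}},$$
$$\Psi(x)=\sum_{n\ge1}\varphi(S_nx)\Pi_nx,\qquad\Phi(x)=x-\Psi(x),\qquad g=f\circ\Phi.$$
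We have $\|S_n\|\le1$ and $S_nx\to0$ for every $x$. So each point has a neighborhood on which $\varphi\circ S_n=1$ for all large $n$. On that neighborhood $\Phi$ is a $C^2$ map into some $X_m$. Hence $g$ is of class $C^2$.

Fix $x$, and let $p$ be the first index with $\|S_px\|\le1$. Then $u=P_{m_p}x$ satisfies $\|u\|\le p$ and $\|x-u\|\le1$. The terms of $\Psi$ with $n<p$ vanish near $x$, and $\Pi_nx=\Pi_n(x-u)$ for $n\ge p$. The functions $\varphi\circ S_n$ have uniformly bounded first and second derivatives. By unconditionality,
$$\|\Psi(x)\|+\|D\Psi(x)\|+\|D^2\Psi(x)\|\le C.$$
Moreover, $\Psi(x)$ and the values of $D^2\Psi(x)$ lie in $\ker P_{m_{p+1}}$. If $y$ belongs to the segment $[x,\Phi(x)]$, then by \eqref{tail} the restriction of $Df(y)$ to this kernel has norm at most $1+\|y-u\|\le C$. It follows that $|f(x)-g(x)|\le C$, and that
$$D^2g(x)(h,k)=D^2(f|_{X_m})(\Phi(x))\big(D\Phi(x)h,D\Phi(x)k\big)-Df(\Phi(x))\,D^2\Psi(x)(h,k)$$
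is bounded by $C\|h\|\|k\|$. Also $Dg$ is bounded, since $Df$ and $D\Phi$ are.
\end{proof}

\begin{Theorem}\label{main}
Let $X$ be a real Banach space, $\beta>0$ and $\gamma\in(0,1)$.
\begin{itemize}
\item[(i)] If $\beta<1$, then \eqref{id} holds.
\item[(ii)] If $\beta=1$ and $X$ is separable, then \eqref{id} holds if and only if $X^*$ is separable.
\item[(iii)] If $1<\beta<2$, then \eqref{id} holds if and only if $X$ has an equivalent norm with modulus of smoothness of power type $\beta$.
\item[(iv)] If $\beta=2$ and \eqref{id} holds, then $C^2_b(X)$ contains a bump. The converse is true if $X$ has an unconditional basis.
\item[(v)] If $\beta>2$, then \eqref{id} holds if and only if $\dim X<\infty$.
\end{itemize}
Whenever \eqref{id} holds, the norms are equivalent.
\end{Theorem}
\begin{proof}
Let $s=\gamma\beta$. We use Lemma \ref{homog} throughout. Notice that \eqref{id} forces $\CC^s_b(X)$ to lie in the uniform closure of $C^\beta_b(X)$.

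Statement (i) follows from \eqref{infconv}.

If $X^*$ is separable, there is $C_X$ such that every Lipschitz function $g$ is a uniform limit of $C^1$ functions with Lipschitz constant at most $C_X{\rm Lip}(g)$ \cite[Ch.~7]{HJ}. Applying this to the function \eqref{infconv}, we get $\kappa_{s,1}(X)<\infty$. Conversely, if \eqref{id} holds with $\beta=1$, the closure of $C^1_b(X)$ contains a Lipschitz bump, so $X$ has a $C^1$ bump. For separable $X$ this implies that $X^*$ is separable \cite[Thm.~II.5.3]{DGZ}. This proves (ii).

Statement (iii) follows from Propositions \ref{suff} and \ref{nec} and from Pisier's theorem.

If \eqref{id} holds with $\beta=2$, Proposition \ref{nec} gives a bump in $\Lambda^2(X)\subset\CC^s_b(X)$. It lies in the closure of $C^2_b(X)$, which therefore contains a bump. The converse in (iv) follows from Lemma \ref{bump} and Propositions \ref{suff} and \ref{two}.

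In (v), sufficiency is classical and is contained in Theorem \ref{dim}. For necessity, apply Theorem \ref{far} with a noninteger $\sigma$ between $\max\{s,2\}$ and $\beta$.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Classical Banach spaces}

For $1<p<\infty$, the spaces $\ell^p$ and $L^p(0,1)$ have unconditional bases and separable duals. They have martingale type $\beta$ exactly when $\beta\le\min\{p,2\}$. For $p\ge2$ the function $\|\cdot\|^p$ is of class $C^2$, with derivatives bounded on bounded sets, so $C^2_b(X)$ contains a bump. Nonreflexive spaces have no martingale type $\beta>1$. Thus, for every $\gamma\in(0,1)$, Theorem \ref{main} gives the following table.
$$\begin{array}{l|l}
X&\text{\eqref{id} holds if and only if}\\ \hline
\ell^p,\ L^p(0,1),\quad1<p<\infty&\beta\le\min\{p,2\}\\
c_0&\beta\le1\\
\ell^1,\ L^1(0,1),\ C([0,1])&\beta<1
\end{array}$$

Schauder theory also uses couples of two H\"older spaces. If $X=\ell^2$ and $0<\beta_0<\beta$, then
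$$(C^{\beta_0}_b(X),C^\beta_b(X))_{\gamma,\infty}=\CC_b^{(1-\gamma)\beta_0+\gamma\beta}(X)\quad\Longleftrightarrow\quad\beta\le2.$$
For $\beta\le2$ this follows from \eqref{id} by the Reiteration Theorem \cite[Thm.~1.10.2]{T}. When $\beta_0=1$ one also uses that $C^1_b(X)$ is embedded in $Z^1_b(X)$ and belongs to the class $J_{1/\beta}$ \cite[Cor.~2.3]{L}. For $\beta>2$ the left hand side lies in the uniform closure of $C^\beta_b(X)$, so Theorem \ref{far} excludes equality, in every infinite dimensional Banach space. This applies in particular to the couples $(C^\alpha_b(X),C^{2+\alpha}_b(X))$.

\subsection{Generalized Mehler semigroups}

Let $P_t$ be a generalized Mehler semigroup with generator $L$, satisfying Hypothesis 1.1 of \cite{L} with exponent $\theta>0$. By \cite[Sect.~4]{L}, for each $\beta>0$ we have $\|P_tf\|_{C^\beta_b(X)}\le Ct^{-\theta\beta}\|f\|_\infty$ for $0<t\le1$, and $(C_b(X),D(L))_{\alpha,\infty}$ is embedded in $\CC^{\alpha/\theta}_b(X)$ for $\alpha\in(0,1)$. Here the constants may depend on $P_t$. If $\dim X=\infty$, time regularity implies strictly more regularity in space: for every $\beta>\max\{2,\alpha/\theta\}$,
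$$(C_b(X),D(L))_{\alpha,\infty}\subset(C_b(X),C^\beta_b(X))_{\alpha/(\theta\beta),\infty}\subsetneq\CC^{\alpha/\theta}_b(X).$$
The second inclusion is strict by Theorem \ref{main}(v). To prove the first, let $f$ have norm $1$ in $(C_b(X),D(L))_{\alpha,\infty}$. Then $\|P_tf-f\|_\infty\le Ct^\alpha$ by \cite[Prop.~3.3]{L}, and hence
$$\|P_tf-P_{2t}f\|_{C^\beta_b(X)}=\|P_t(f-P_tf)\|_{C^\beta_b(X)}\le Ct^{\alpha-\theta\beta},\qquad0<t\le1.$$
Summing over the dyadic multiples of $t$ up to $1$, we get $\|P_tf\|_{C^\beta_b(X)}\le Ct^{\alpha-\theta\beta}$. The choice $g=P_tf$ then gives $K(t^{\theta\beta},f)\le Ct^\alpha$.

\end{document}
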